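\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\G}{\mathbb{G}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Sobolev inequalities in $L^1$ for solenoidal fields]{Sobolev inequalities in $L^1$ for solenoidal fields: best constants, extremal measures and optimal stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

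\begin{abstract}
Maz'ya asked how the condition $\dv U=0$ changes the best constant in the uncertainty principle. We study this question for Sobolev inequalities in $L^1$, where the constraint can turn a false inequality into a true one. For divergence-free measures, and for closed currents of every dimension $m$ in $\R^N$, we show that the best constant in the Hilbertian Bourgain--Brezis inequality $\|T\|_{\dot H^{-N/2}}^2\le C\,\M(T)^2$ is $C=\big(m(4\pi)^{N/2}\Gamma(N/2)\big)^{-1}$, and that the extremals are the round $m$-spheres. We then prove stability with absolute constants and with the optimal rate. If the deficit is $\delta$, the squared distance to the spheres is at most of order $\sqrt\delta$ for $m=1$, $\delta\log(1/\delta)$ for $m=2$, and $\delta$ for $m\ge3$. We also obtain the sharp Korn--Sobolev inequality for planar incompressible flows, $2\sqrt\pi\,\|U\|_{L^2}\le\int|e(U)|$, whose extremals are the rigidly rotating discs, and its analogue for trace-free derivatives of all orders in all dimensions. In each case the deficit is an exact double integral which compares the field at two points by a reflection.
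\end{abstract}

\maketitle

\section{Introduction}

\subsection{Sharp inequalities for solenoidal fields}
For unconstrained vector fields on $\R^N$, the Heisenberg Uncertainty Principle
\begin{equation}\label{HUP}
\int|\nabla U|^2dx\int|x|^2|U|^2dx\ \ge\ \mu\Big(\int|U|^2dx\Big)^2
\end{equation}
has the same best constant $\mu=N^2/4$ as for functions. Costin and Maz'ya \cite{CM} found that the condition $\dv U=0$ improves the Hardy--Leray inequality, and Maz'ya \cite[Section 3.9]{Maz18} raised the corresponding problem for \eqref{HUP}. Its solution is due to Cazacu, Flynn and Lam in the plane and to Hamamoto in higher dimensions.

\begin{theorema}[\cite{CFL,Ham}]
On solenoidal fields, the best constant in \eqref{HUP} equals $4$ if $N=2$, and $\frac14\big(2+\sqrt{N^2-4N+12}\big)^2$ if $N\ge3$.
\end{theorema}

Do, Duong, Lam, Lu and Nguyen proved the sharp stability of this inequality in \cite{DDLLN1}. In \cite{DDLLN2}, which is our starting point, they found the constant, the optimizers and the sharp stability for its second order version. Weighted inequalities for curl-free fields are treated in \cite{DN}.

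These results compare quadratic forms, and their proofs separate variables. The next step in this program is the Sobolev inequality, where separation of variables is not available and much less is known. Recently, Wang and Zhang \cite{WZ} proved a sharp conformally invariant curl--Sobolev inequality, and Mederski \cite{Med} identified the extremals of the critical Sobolev--curl quotient within the toroidal and the poloidal classes.

\subsection{The endpoint \texorpdfstring{$L^1$}{L1}}
The constraint has its strongest effect in $L^1$. We write $\widehat T(\xi)=\int e^{-ix\cdot\xi}dT(x)$ and $\|T\|_{\dot H^s}^2=(2\pi)^{-N}\int|\xi|^{2s}|\widehat T|^2d\xi$. The space $L^1$ does not embed in $\dot H^{-N/2}$ or in $\dot W^{-1,N/(N-1)}$, even for fields of mean zero. Both embeddings hold for solenoidal fields.

\begin{theorema}[\cite{BB,Maz07,VS}]\label{ThB}
Let $N\ge2$. There is $C=C(N)$ such that, for every finite vector measure $T$ with $\dv T=0$ and every $\varphi\in C_c^\infty(\R^N;\R^N)$,
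\[
\Big|\int\varphi\cdot dT\Big|\le C\,|T|(\R^N)\,\|\nabla\varphi\|_{L^N},\qquad
\Big|\int\varphi\cdot dT\Big|\le C\,|T|(\R^N)\,\|\varphi\|_{\dot H^{N/2}} .
\]
\end{theorema}

Such estimates extend to closed forms \cite{BB,LS} and to cocanceling operators \cite{VS}. The same theory contains the Korn--Sobolev inequality of Strauss \cite{Str}, which bounds $\|U\|_{L^{N/(N-1)}}$ by the $L^1$ norm of the strain $e(U)=\frac12(\nabla U+\nabla U^T)$.

Brezis and Van Schaftingen \cite{BVS} posed the problem of the best constant in the first inequality of Theorem \ref{ThB}. For $N=2$ the two inequalities coincide and reduce to the isoperimetric inequality. Explicit constants for the second one were given by Maz'ya \cite{Maz07}, see also \cite{MS}. Here we solve the three problems of the best constant, the extremals and the stability for the second inequality, in every dimension and for forms of every degree.

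\subsection{Main results}
Let $1\le m\le N-1$, and give $\Lambda^m=\Lambda^m\R^N$ its Euclidean structure. An \emph{$m$-cycle} is a finite $\Lambda^m$-valued measure $T$ such that $\int\langle d\phi,dT\rangle=0$ for all smooth compactly supported $(m-1)$-forms $\phi$. The $1$-cycles are the solenoidal measures. By Hodge duality, the $m$-cycles are the closed $(N-m)$-forms with measure coefficients.

Let $\mu_T$ be the mass measure of $T$, and let $\M(T)=\mu_T(\R^N)$. For $m=1$ and $m=N-1$, $\mu_T$ is the Euclidean total variation $|T|$. In general $|T|\le\mu_T$.

For an oriented round $m$-sphere $S\subset\R^N$, let $\rho_S$ be its radius, $\tau_S(y)$ its unit tangent $m$-vector at $y$, and $\sigma_S$ its normalized surface measure. Then $T_S:=\tau_S\sigma_S$ is an $m$-cycle of mass one. We put
\[
C_{N,m,\lambda}:=\frac{\Gamma(1-\frac\lambda2)}{2^{N+\lambda-1}\pi^{N/2}(2m+\lambda)\Gamma(\frac{N+\lambda}2)},\qquad
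C_{N,m}:=C_{N,m,0}=\frac1{m(4\pi)^{N/2}\Gamma(\frac N2)} .
\]
The sharp Bourgain--Brezis inequality is the case $\lambda=0$ of the following family.

\begin{theorem}\label{thm:sharp}
Let $T\ne0$ be an $m$-cycle. Then
\begin{equation}\label{main}
\|T\|_{\dot H^{-N/2}}^2\ \le\ C_{N,m}\,\M(T)^2 .
\end{equation}
More generally, let $-m<\lambda<2$, and suppose that the integral below is finite. Then
\begin{equation}\label{mainl}
\|T\|_{\dot H^{-(N+\lambda)/2}}^2\ \le\ C_{N,m,\lambda}\iint|x-y|^\lambda\,d\mu_T(x)\,d\mu_T(y).
\end{equation}
In each of these inequalities, equality holds if and only if $T=\M(T)\,T_S$ for some oriented round $m$-sphere $S$. The inequalities remain true with $|T|$ in place of $\mu_T$.
\end{theorem}

For $\lambda>0$, \eqref{mainl} is an uncertainty principle in $L^1$: it bounds the low frequencies of a solenoidal field by the spatial spread of the field. Applying \eqref{main} to $T=\curl U$ in $\R^3$ and to $T=\Delta U$ in $\R^4$, we obtain for solenoidal fields $U$ the sharp inequalities
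\[
\|U\|_{\dot H^{-1/2}(\R^3)}\le\frac1{2\pi}\int_{\R^3}|\curl U|,\qquad
\|U\|_{L^2(\R^4)}\le\frac1{4\pi}\int_{\R^4}|\Delta U| .
\]
The extremals of the first are the circular vortex filaments. The second is the inequality $\|U\|_{N/(N-2)}\le C\|\Delta U\|_1$ of Bourgain and Brezis in dimension four.

To state the stability of \eqref{main}, we define, for $0<s\le1$,
\[
\omega_1(s):=\sqrt s,\qquad \omega_2(s):=s\log\frac es,\qquad \omega_m(s):=s\quad(m\ge3),
\]
and $\omega_m(0):=0$. We also use the normalized norm and the deficit
\[
\|T\|_*^2:=\frac{\|T\|_{\dot H^{-N/2}}^2}{C_{N,m}},\qquad \delta(T):=1-\frac{\|T\|_*^2}{\M(T)^2}.
\]

\begin{theorem}\label{thm:stab}
For every $m$-cycle $T\ne0$ there is an oriented round $m$-sphere $S$ such that
\begin{equation}\label{stab}
\Big\|\frac{T}{\M(T)}-T_S\Big\|_*^2\ \le\ 2^{18}\,\omega_m\big(\delta(T)\big).
\end{equation}
The rate is optimal. For each $N$ and $m$, \eqref{stab} fails, whatever the constant, if $\omega_m$ is replaced by a function which is $o(\omega_m)$ at $0$.
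\end{theorem}

The constant depends neither on $N$ nor on $m$, and no regularity, rectifiability or integrality of $T$ is assumed. The proof also gives a stronger estimate, Proposition \ref{prop:osc}, in which the deficit controls the positions and the tangent planes in mean square. It is in the spirit of the strong isoperimetric inequalities of \cite{FJ,BDF}. For $N=2$, \eqref{stab} has the same rate as the quantitative Sobolev inequality for $BV$ functions of \cite{FMP}.

We now turn to the strain. For a matrix, $|\cdot|$ denotes the Frobenius norm.

\begin{theorem}\label{thm:korn}
Let $U\in L^2(\R^2;\R^2)$ be solenoidal, and suppose that $e(U)$ is a finite measure. Then
\begin{equation}\label{korn}
\int_{\R^2}|U|^2dx\ \le\ \frac1{4\pi}\Big(\int_{\R^2}|e(U)|\Big)^2 .
\end{equation}
Equality holds if and only if $U=\alpha\,(x-a)^\perp\mathbf 1_{B(a,\rho)}$ for some $\alpha\in\R$, $a\in\R^2$ and $\rho>0$.
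\end{theorem}

The constraint strictly improves this inequality. Indeed, for $U=e_1\mathbf 1_{B(0,1)}$ we have $\int|e(U)|=\int_0^{2\pi}\sqrt{(1+\cos^2\theta)/2}\,d\theta\le\sqrt3\,\pi$. So the constant for general fields is at least $\frac1{3\pi}$.

If $U=\nabla^\perp\psi$, then $|e(U)|$ is the norm of the trace-free Hessian of $\psi$. This suggests an extension to all dimensions and orders. Let $D_ku$ be the trace-free part of the symmetric tensor $\nabla^ku$.

\begin{theorem}\label{thm:free}
Let $N\ge2$ and $k\ge1$. Among the nonzero $u\in L^1(\R^N)$ for which $D_ku$ is a finite measure, the quotient
$\|u\|_{\dot H^{k-N/2}}\big/\int|D_ku|$
attains its maximum at $u_0(x)=(1-|x|^2)^{k-1}\mathbf 1_{\{|x|<1\}}$.
\end{theorem}

We record two consequences of Theorem \ref{thm:sharp}.

\begin{corollary}\label{cor}
{\rm(i)} For every $\varphi\in C_c^\infty(\R^N;\Lambda^m)$ there is a bounded $m$-form $\psi$ with $d\psi=d\varphi$ and $\|\psi\|_{L^\infty}^2\le C_{N,m}\|\varphi\|_{\dot H^{N/2}}^2$.

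{\rm(ii)} The flux $\Phi$ of a solenoidal field $U\in C_c^\infty(\R^3;\R^3)$ through a closed curve of length $L$ satisfies $\Phi^2\le\frac{L^3}{12\pi^3}\int|\nabla U|^2dx$.

Both constants are sharp.
\end{corollary}

\subsection{Our method}
For $z\ne0$, let $R_z$ be the reflection of $\R^N$ in the hyperplane $z^\perp$. It acts orthogonally on $\Lambda^m$, and we put $K_z:=-R_z$ there. We show that, on cycles, the Sobolev norm is the double integral of the orthogonal kernel $K_{x-y}$. Hence the deficit measures the failure of the relation $\tau(x)=K_{x-y}\tau(y)$ between the directions of $T$ at two points. This relation holds on spheres.

The kernel has a history. It is the one behind H\'elein's calibration proof of the isoperimetric inequality \cite{Hel}, and it defines the conformal angle used for M\"obius energies \cite{KS}. Maz'ya \cite{Maz07} based his constants on the bounded kernel $z_iz_j/|z|^2$, to which $K_z$ is affinely related when $m=1$.

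For smooth closed submanifolds and $\lambda=1-m$, \eqref{mainl} is a Fourier form of the inequality of Banchoff and Pohl \cite{BP} between the size of a submanifold and its squared linking numbers with affine subspaces. In particular, for a closed curve, \eqref{main} is equivalent to their inequality, and we claim no novelty for that case. To our knowledge, \eqref{main} for $2\le m\le N-2$, the stability theorem for $N\ge3$, Theorem \ref{thm:korn}, and Theorem \ref{thm:free} for $k\ge2$ are new.

The stability rests on the covariance of $K$ under inversions. We select two points at which the relation above holds well on average, and we send one of them to infinity. The first point then forces the direction of $T$ to be almost constant. The second forces $T$ to lie close to one affine $m$-plane. This produces the sphere directly, so the constants are explicit. The three rates come from the behaviour of $\int_{\bS^m}|y-y_0|^{-2}dy$ near $y_0$.

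The method needs a Hilbert norm on the left-hand side. We do not solve the problem of \cite{BVS} for $\|\nabla\varphi\|_{L^N}$ with $N\ge3$. We also do not prove stability in Theorems \ref{thm:korn} and \ref{thm:free}, or classify the maximizers in the latter.

Section \ref{sec:pre} collects facts on cycles and reflections, and Section \ref{sec:id} contains the basic identity. Theorems \ref{thm:sharp} and \ref{thm:stab} and Corollary \ref{cor} are proved in Section \ref{sec:stab}, and Theorems \ref{thm:korn} and \ref{thm:free} in Section \ref{sec:korn}.

\section{Preliminaries}\label{sec:pre}

\subsection{Cycles}
We write $\iota_v$ for the interior product with $v$, and $\iota_i=\iota_{e_i}$. A measure $T$ is a cycle if and only if
\begin{equation}\label{closed}
\sum_i\int\partial_if\;\iota_i\,dT=0\qquad\text{for all }f\in C_c^\infty(\R^N).
\end{equation}
By a cutoff, \eqref{closed} holds for Schwartz functions too.

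Take $f=(x_j-a_j)\chi\big(\frac{x-a}r\big)$, where $\chi\in C_c^\infty$ equals $1$ near $0$. Then $\nabla f$ is bounded uniformly in $r$. Letting $r\to\infty$ and $r\to0$, we get $\iota_jT(\R^N)=0$ and $\iota_jT(\{a\})=0$ for all $j$. Since $m\ge1$, this gives
\begin{equation}\label{mean}
T(\R^N)=0,\qquad\text{and $T$ has no atoms.}
\end{equation}
In particular, the diagonal is negligible in all the double integrals involving cycles.

Let $\G\subset\Lambda^m$ be the set of simple unit $m$-vectors. The mass $\M(T)$ is the supremum of $\int\langle\varphi,dT\rangle$ over the $\varphi\in C_0(\R^N;\Lambda^m)$ such that $\langle\varphi(x),\tau\rangle\le1$ on $\R^N\times\G$. By the Hahn--Banach and Riesz theorems, there is a measure $\nu$ on $\R^N\times\G$, of total variation $\M(T)$, such that
\begin{equation}\label{lift}
\int\langle\varphi,dT\rangle=\int\langle\varphi(x),\tau\rangle\,d\nu(x,\tau)\qquad\text{for all }\varphi .
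\end{equation}
Moving its negative part by $\tau\mapsto-\tau$, we may assume that $\nu\ge0$. Its first marginal dominates $\mu_T$ and has the same total mass, so it equals $\mu_T$. We call $\nu$ a lift of $T$. For $m=1$, it records the position and the direction of the field.

\subsection{Reflections}
The map $K_z=K_{-z}$ is an orthogonal involution of $\Lambda^m$. We write $x^*=x/|x|^2$.

\begin{lemma}\label{lem:K}
Let $z,w\ne0$ and $\hat z=z/|z|$.
\begin{itemize}
\item[(i)] $\langle\tau,K_z\tau'\rangle=2\langle\iota_{\hat z}\tau,\iota_{\hat z}\tau'\rangle-\langle\tau,\tau'\rangle$. If $\tau\in\G$ spans the subspace $W$, then $|\tau-K_z\tau|=2\dist(z,W)/|z|$.
\item[(ii)] $\|K_z-K_w\|\le2\min\{1,|z-w|/|w|\}$.
\item[(iii)] If $z\ne w$, then $K_zK_{z-w}K_w=K_{z^*-w^*}$.
\item[(iv)] If $x\ne y$ lie on an oriented round $m$-sphere $S$, then $\tau_S(x)=K_{x-y}\tau_S(y)$.
\end{itemize}
\end{lemma}

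\begin{proof}
(i) In the orthogonal decomposition $\tau=\hat z\wedge\iota_{\hat z}\tau+\iota_{\hat z}(\hat z\wedge\tau)$, the map $K_z$ fixes the first term and reverses the second. For $\tau\in\G$, the second term has norm $|\hat z\wedge\tau|=\dist(\hat z,W)$.

(ii) Let $\vartheta$ be the angle between the lines $\R z$ and $\R w$. Then $R_zR_w$ is a plane rotation by $2\vartheta$, and its eigenvalues on $\Lambda^m$ belong to $\{1,e^{\pm2i\vartheta}\}$. So the norm is at most $2\sin\vartheta$, and $\sin\vartheta\le|z-w|/|w|$.

(iii) It is enough to show that $R_zR_{z-w}R_w=R_{z^*-w^*}$ on a plane containing $z$ and $w$. Identify this plane with $\C$, so that $R_z\zeta=-(z/\bar z)\bar\zeta$. Both sides send $\zeta$ to $-\frac{zw(\bar z-\bar w)}{\bar z\bar w(z-w)}\bar\zeta$.

(iv) The affine reflection which exchanges $x$ and $y$ preserves $S$ and reverses its orientation.
\end{proof}

For $p=(x,\tau)$ and $p'=(x',\tau')$ in $\R^N\times\G$ with $x\ne x'$, we define
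\begin{equation}\label{defq}
q(p,p'):=|\tau-K_{x-x'}\tau'| .
\end{equation}
This function is symmetric, and $\langle\tau,K_{x-x'}\tau'\rangle=1-\frac12q(p,p')^2$.

\section{The reflection identity}\label{sec:id}

\begin{proposition}\label{prop:id}
Let $-m<\lambda<2$, and let $T$ be an $m$-cycle with $\iint|x-y|^\lambda d|T|\,d|T|<\infty$. Then
\begin{equation}\label{id}
\|T\|_{\dot H^{-(N+\lambda)/2}}^2=C_{N,m,\lambda}\iint|x-y|^\lambda\big\langle dT(x),K_{x-y}\,dT(y)\big\rangle .
\end{equation}
\end{proposition}

\begin{proof}
Write $z=x-y$. For $t>0$, let $g_t(z)=e^{-t|z|^2}$ and
\begin{equation}\label{G}
G(t):=\iint g_t(z)\langle dT(x),dT(y)\rangle=\frac1{(2\pi)^N}\Big(\frac\pi t\Big)^{N/2}\int e^{-|\xi|^2/4t}|\widehat T|^2d\xi\ \ge0 .
\end{equation}
Apply \eqref{closed} to $f=\partial_jg_t(\cdot-y)$, pair the result with $\iota_j\,dT(y)$, integrate in $y$ and sum over $j$. Since $\partial_i\partial_jg_t=(4t^2z_iz_j-2t\delta_{ij})g_t$ and $\sum_i\langle\iota_i\tau,\iota_i\tau'\rangle=m\langle\tau,\tau'\rangle$, we obtain
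\[
2t\iint g_t(z)\big\langle\iota_z\,dT(x),\iota_z\,dT(y)\big\rangle=mG(t).
\]
By Lemma \ref{lem:K}(i), it follows that
\[
\iint t|z|^2g_t(z)\big\langle dT(x),K_z\,dT(y)\big\rangle=mG(t)+tG'(t).
\]
We integrate this identity against $t^{-\lambda/2-1}dt$. By Fubini's theorem, the left-hand side gives $\Gamma(1-\frac\lambda2)$ times the double integral in \eqref{id}. After an integration by parts, the right-hand side gives
\[
\Big(m+\frac\lambda2\Big)\int_0^\infty G(t)\,t^{-\lambda/2-1}dt ,
\]
provided that $t^{-\lambda/2}G(t)$ tends to $0$ at both ends.

As $t\to\infty$, this is clear for $\lambda>0$. For $\lambda\le0$ it follows by dominated convergence, since $t^{-\lambda/2}g_t(z)\le C|z|^\lambda$ and $T$ has no atoms. As $t\to0$, it is clear for $\lambda<0$. For $0\le\lambda<2$, \eqref{mean} allows us to replace $g_t$ by $g_t-1$ in \eqref{G}, and dominated convergence applies since $t^{-\lambda/2}(1-g_t(z))\le|z|^\lambda$.

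Finally, \eqref{G} and Tonelli's theorem give
\[
\int_0^\infty G(t)\,t^{-\lambda/2-1}dt=2^{N+\lambda}\pi^{N/2}\,\Gamma\Big(\frac{N+\lambda}2\Big)\|T\|_{\dot H^{-(N+\lambda)/2}}^2 .\qedhere
\]
\end{proof}

Since $K_z$ is orthogonal, \eqref{id} implies \eqref{main} and \eqref{mainl}, with $|T|$ and hence with $\mu_T$. By Lemma \ref{lem:K}(iv), equality holds for $T_S$. The integral in \eqref{mainl} is finite for $T_S$ because $\lambda>-m$.

Now let $\M(T)=1$, and let $\nu$ be a lift of $T$. Then \eqref{id} with $\lambda=0$ reads
\begin{equation}\label{deficit}
\delta(T)=\frac12\iint q(p,p')^2\,d\nu(p)\,d\nu(p').
\end{equation}
For a sphere $S$ and $p=(x,\tau)$, we put
\[
Q_S(p):=\int_S|\tau-K_{x-y}\tau_S(y)|^2\,d\sigma_S(y).
\]
By polarization of \eqref{id}, the scalar product of $T$ and $T_S$ for $\|\cdot\|_*$ is $1-\frac12\int Q_S\,d\nu$. Since $\|T\|_*^2=1-\delta(T)$ and $\|T_S\|_*=1$, we get
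\begin{equation}\label{distance}
\|T-T_S\|_*^2=\int Q_S\,d\nu-\delta(T).
\end{equation}

\section{The stability--Proofs of Theorems \ref{thm:sharp} and \ref{thm:stab}}\label{sec:stab}

\subsection{Construction of the sphere}
We measure the distance from $(x,\tau)$ to the tangent planes of $S$ by
\[
\beta_S(x,\tau):=\min\Big\{1,\ \min_{y\in S}\Big(\frac{|x-y|}{\rho_S}+|\tau-\tau_S(y)|\Big)\Big\}.
\]

\begin{proposition}\label{prop:osc}
Let $T$ be an $m$-cycle with $\M(T)=1$, and let $\nu$ be a lift of $T$. There is an oriented round $m$-sphere $S$ such that $\int\beta_S^2\,d\nu\le2^{14}\delta(T)$.
\end{proposition}

\begin{proof}
Write $\delta=\delta(T)$. Since $\beta_S\le1$, we may assume that $\delta\le\frac1{48}$.

\emph{Step 1: two good points.} Let $g(p)=\int q(p,p')^2d\nu(p')$. By \eqref{deficit}, $\int g\,d\nu=2\delta$. So there is $p_1=(x_1,\tau_1)$ with $g(p_1)\le2\delta$.

By \eqref{mean}, $\int\tau\,d\nu=0$, and therefore $\int|\tau-\tau_1|^2d\nu=2$. As $|\tau-\tau_1|\le2$, the set where $|\tau-\tau_1|\ge1$ has measure at least $\frac13$. The integral of $g+q(\cdot,p_1)^2$ is at most $4\delta$. Hence there is $p_2=(x_2,\tau_2)$, with $x_2\ne x_1$, such that
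\[
|\tau_2-\tau_1|\ge1,\qquad g(p_2)+q(p_1,p_2)^2\le12\delta .
\]
In particular, $q(p_1,p_2)\le\frac12$. Define $E(p):=q(p,p_1)+q(p,p_2)+q(p_1,p_2)$. Then
\begin{equation}\label{E}
\int E^2d\nu\le3(2\delta+12\delta)=42\delta .
\end{equation}

\emph{Step 2: the sphere.} Translations and dilations of the points change neither $q$ nor $\beta_S$. So we may take $x_1=0$. Let $W$ be the span of $\tau_1$. By Lemma \ref{lem:K}(i),
\[
\frac{2\dist(x_2^*,W)}{|x_2^*|}=|\tau_1-K_{x_2}\tau_1|\ge|\tau_1-\tau_2|-q(p_1,p_2)\ge\frac12 .
\]
After a dilation, $\dist(x_2^*,W)=1$, and then $|x_2^*|\le4$.

The affine $m$-plane $P=x_2^*+W$ lies at distance $1$ from the origin. Its image under the inversion, together with $0$, is a round $m$-sphere $S$ of radius $\frac12$, tangent to $W$ at $0$. We orient it by $\tau_S(0)=\tau_1$. By Lemma \ref{lem:K}(iv), $\tau_S(y)=K_y\tau_1$ for $y\in S\setminus\{0\}$.

\emph{Step 3: a pointwise bound.} Let $p=(x,\tau)$ with $x\ne0,x_2$, and write $E=E(p)$. We claim that $\beta_S(p)\le19E$. We may assume that $E\le\frac16$.

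By Lemma \ref{lem:K}(iii),
\[
q(p,p_1)=|\tau_1-K_x\tau|,\quad q(p,p_2)=|K_x\tau-K_{x^*-x_2^*}K_{x_2}\tau_2|,\quad q(p_1,p_2)=|K_{x_2}\tau_2-\tau_1| .
\]
Adding these, we get $|\tau_1-K_{x^*-x_2^*}\tau_1|\le E$.

Let $y\in S$ be the point such that $y^*$ is the orthogonal projection of $x^*$ on $P$, and let $d=|x^*-y^*|$. Since $|y^*|\ge1$, Lemma \ref{lem:K}(i) gives
\[
d\le\frac E2\,|x^*-x_2^*|\le\frac E2\big(d+5|y^*|\big).
\]
Hence $d\le3E|y^*|$, and $|x^*|\ge\frac12|y^*|\ge\frac12$. It follows that
\[
\frac{|x-y|}{\rho_S}=\frac{2d}{|x^*||y^*|}\le12E .
\]
By Lemma \ref{lem:K}(ii), we also have
\[
|\tau-\tau_S(y)|\le q(p,p_1)+\|K_{x^*}-K_{y^*}\|\le E+6E .
\]
This proves the claim. By \eqref{E}, $\int\beta_S^2d\nu\le19^2\cdot42\,\delta\le2^{14}\delta$.
\end{proof}

\subsection{Proof of \texorpdfstring{\eqref{stab}}{the stability estimate}}
We first check that, for $y_0\in\bS^m$ and $0\le s\le1$,
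\begin{equation}\label{omega}
\int_{\bS^m}\min\Big\{1,\frac s{|y-y_0|^2}\Big\}\,d\sigma_{\bS^m}(y)\le\omega_m(s).
\end{equation}
For $m=1$, let $\theta$ be the angle between $y$ and $y_0$. Then $|y-y_0|\ge2\theta/\pi$, and the integral is at most $\frac1\pi\int_0^\infty\min\{1,\frac{\pi^2s}{4\theta^2}\}d\theta=\sqrt s$. For $m=2$, the variable $|y-y_0|^2$ is uniformly distributed on $[0,4]$, and the integral equals $\frac s4(1+\log\frac4s)$. For $m\ge3$, the function $|y-y_0|^{-2}$ is superharmonic in $\R^{m+1}$, so its mean on $\bS^m$ is at most $1$.

Let $\M(T)=1$, and let $S$ be the sphere of Proposition \ref{prop:osc}. Fix $p=(x,\tau)$, put $\beta=\beta_S(p)$, and let $y_0\in S$ realize the inner minimum in the definition of $\beta$. If $\beta<1$, Lemma \ref{lem:K}(ii) and (iv) give, for $y\in S\setminus\{x,y_0\}$,
\[
|\tau-K_{x-y}\tau_S(y)|\le|\tau-\tau_S(y_0)|+\|K_{y_0-y}-K_{x-y}\|\le4\min\Big\{1,\frac{\beta\rho_S}{|y-y_0|}\Big\}.
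\]
In the last step we used $|y-y_0|\le2\rho_S$. If $\beta=1$, the same bound holds because its right-hand side is at least $2$. By \eqref{omega}, $Q_S(p)\le16\,\omega_m(\beta^2)$.

The function $\omega_m$ is concave and nondecreasing on $[0,1]$, and it vanishes at $0$. So \eqref{distance}, Jensen's inequality and Proposition \ref{prop:osc} yield
\[
\|T-T_S\|_*^2\le16\,\omega_m\Big(\int\beta_S^2\,d\nu\Big)\le2^{18}\,\omega_m(\delta(T)).
\]
This is \eqref{stab}.

\subsection{The equality cases in Theorem \ref{thm:sharp}}
Suppose that $\M(T)=1$ and that equality holds in \eqref{mainl} for some $\lambda$. By \eqref{id}, $\iint|x-x'|^\lambda q(p,p')^2d\nu\,d\nu=0$. Thus $q=0$ almost everywhere, and $\delta(T)=0$ by \eqref{deficit}. Then \eqref{stab} gives $T=T_S$. Together with Section \ref{sec:id}, this proves Theorem \ref{thm:sharp}. \qed

\subsection{Optimality of the rate}
In this subsection, the positive constants $c$ and $C$ depend only on $N$ and $m$, and $\varepsilon>0$ is small. Let $\bS^m\subset\R^{m+1}\subset\R^N$, and let $L$ be the linear map which multiplies $x_1$ by $1+\varepsilon$. Let $T_\varepsilon$ be the cycle of mass one carried by the oriented ellipsoid $L\bS^m$. We denote its mass measure by $\mu_\varepsilon$ and its lift by $\nu_\varepsilon$.

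The tangent $m$-vector of the ellipsoid at $Ly$ differs from $\tau_{\bS^m}(y)$ by at most $C\varepsilon$. By Lemma \ref{lem:K}(ii), $\|K_{L(y-y')}-K_{y-y'}\|\le2\varepsilon$. Hence $q\le C\varepsilon$ on the support of $\nu_\varepsilon\otimes\nu_\varepsilon$, and $0<\delta(T_\varepsilon)\le C\varepsilon^2$. It remains to prove that
\begin{equation}\label{lower}
\|T_\varepsilon-T_S\|_*^2\ge c\,\omega_m(\varepsilon^2)\qquad\text{for all spheres }S .
\end{equation}

Let $\Pi=e_1\wedge\dots\wedge e_{m+1}$, and let $\varphi_0=\chi(x)\,\iota_x\Pi$, where $\chi\in C_c^\infty$ equals $1$ on $B(0,2)$. With the orientation given by the outer normal $n$, the pairing of $\iota_x\Pi$ with the tangent $m$-vector of the ellipsoid is $x\cdot n$. Therefore
\begin{equation}\label{cone}
\int f\,\langle\varphi_0,dT_\varepsilon\rangle=\kappa_\varepsilon\int_{\bS^m}f(Ly)\,d\sigma_{\bS^m}(y),\qquad c\le\kappa_\varepsilon\le C .
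\end{equation}
On the other hand, $\int\langle\varphi_0,dT_S\rangle$ tends to $0$ when $\rho_S\to0$ (by \eqref{mean}), when $\rho_S\to\infty$, and when the center of $S$ goes to infinity. For such spheres, \eqref{lower} follows by testing with $\varphi_0$. So we may assume that $c\le\rho_S\le C$ and that the center $a$ of $S$ satisfies $|a|\le C$.

Let
\[
h(x)=|x-a|^2-\rho_S^2,\qquad P(x)=\frac{x_1^2}{(1+\varepsilon)^2}-x_2^2 .
\]
For $y\in\bS^m$, $h(Ly)$ is the sum of $(2\varepsilon+\varepsilon^2)y_1^2$ and an affine function of $y$. Moreover, $P(Ly)=y_1^2-y_2^2$ is orthogonal to the affine functions. Since $h=0$ on $S$, \eqref{cone} gives
\begin{equation}\label{test}
\int hP\,\big\langle\varphi_0,d(T_\varepsilon-T_S)\big\rangle=\int hP\,\langle\varphi_0,dT_\varepsilon\rangle\ge c\,\varepsilon .
\end{equation}
The forms $hP\varphi_0$ are bounded in $\dot H^{N/2}$. Hence $\|T_\varepsilon-T_S\|_*\ge c\varepsilon$, which is \eqref{lower} for $m\ge3$.

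Let now $m\le2$, and let $d(x)=\dist(x,S)$. On the ellipsoid we have $d\le C$ and $|h|\le Cd$. So \eqref{test} gives $\int d\,d\mu_\varepsilon\ge c\varepsilon$, and therefore, for some $c_0>0$,
\begin{equation}\label{far}
\int_{\{d\ge c_0\varepsilon\}}d\,d\mu_\varepsilon\ge c\,\varepsilon .
\end{equation}
Fix $p=(x,\tau)$ with $x$ on the ellipsoid and $d=d(x)\ge c_0\varepsilon$. Move the origin to $x$, and put $v(y)=K_y\tau_S(y)$. The differential of the inversion at $y$ is $|y|^{-2}R_y$. Hence $v(y)$ is a continuous unit tangent $m$-vector of the inverted sphere $S^*$ at $y^*$. The radius $\rho^*$ of $S^*$ is at most $1/d$, so
\[
|v(y)-v(y')|=\frac{|y^*-y'^*|}{\rho^*}\ge\frac{d\,|y-y'|}{|y||y'|}.
\]
We have $2Q_S(p)\ge\iint|v(y)-v(y')|^2d\sigma_S\,d\sigma_S$. Let $y_0$ be a point of $S$ nearest to $x$. We restrict the integral to $|y-y_0|\le\frac12\rho_S$ and $|y'-y_0|\ge\rho_S$, and we use $|y|\le d+|y-y_0|$. This gives
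\[
Q_S(p)\ge c\,d^2\int_0^c\frac{s^{m-1}}{d^2+s^2}\,ds\ge c\,d\;\frac{\omega_m(\varepsilon^2)}\varepsilon .
\]
By \eqref{distance} and \eqref{far}, $\|T_\varepsilon-T_S\|_*^2\ge c\,\omega_m(\varepsilon^2)-C\varepsilon^2$. Since $\varepsilon^2=o(\omega_m(\varepsilon^2))$ for $m\le2$, \eqref{lower} follows. This completes the proof of Theorem \ref{thm:stab}. \qed

\subsection{Proof of Corollary \ref{cor}}
(i) Consider the space of cycles in $L^1(\R^N;\Lambda^m)$, with the Euclidean norm on $\Lambda^m$. By Theorem \ref{thm:sharp}, the functional $T\mapsto\int\langle\varphi,T\rangle$ has norm at most $C_{N,m}^{1/2}\|\varphi\|_{\dot H^{N/2}}$ on this space. The Hahn--Banach theorem represents it by a form $\psi\in L^\infty$ with the same bound. The form $\varphi-\psi$ annihilates the boundaries of smooth compactly supported $(m+1)$-vector fields, so it is closed.

Conversely, suppose that (i) holds with a constant $C$. A mollification $T$ of $T_S$ is such a boundary, and $\|T\|_{L^1}\le1$. Hence $\int\langle\varphi,T\rangle=\int\langle\psi,T\rangle\le C^{1/2}\|\varphi\|_{\dot H^{N/2}}$ for all $\varphi$, that is, $\|T\|_{\dot H^{-N/2}}^2\le C$. Removing the mollification, we get $C\ge C_{N,m}$.

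(ii) Let $\gamma$ be the arclength parametrization of the curve, and let $T$ be the associated $1$-cycle. With $A=\curl(-\Delta)^{-1}U$, we have
\[
|\Phi|=\Big|\int A\cdot dT\Big|\le\|\nabla U\|_{L^2}\|T\|_{\dot H^{-2}} .
\]
Fourier series and the inequality $|\sin n\theta|\le n|\sin\theta|$ give
\[
\int_0^L|\gamma(s+h)-\gamma(s)|^2ds\le L\Big(\frac L\pi\sin\frac{\pi h}L\Big)^2 .
\]
By the Cauchy--Schwarz inequality, $\iint|\gamma(s)-\gamma(s')|\,ds\,ds'\le2L^3/\pi^2$, which is L\"uk\H{o}'s inequality \cite{Luk}. Now apply \eqref{mainl} with $C_{3,1,1}=\frac1{24\pi}$.

For a circle, the last two steps are equalities. The first step is sharp because the solenoidal test fields are dense among the solenoidal fields of $\dot H^1(\R^3)$. \qed

\section{The strain and trace-free derivatives--Proofs of Theorems \ref{thm:korn} and \ref{thm:free}}\label{sec:korn}

\subsection{Planar flows}
We identify $\R^2$ with $\C$, and we use $\partial=\frac12(\partial_1-i\partial_2)$ and $\bar\partial=\frac12(\partial_1+i\partial_2)$. Let $F=\bar\partial U$, and let $\zeta=\curl U$. Since $\dv U=0$,
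\[
F=e_{11}(U)+ie_{12}(U),\qquad|e(U)|=\sqrt2\,|F|,\qquad\partial U=\tfrac i2\zeta,\qquad\partial^2F=\tfrac i8\Delta\zeta .
\]
The measure $F$ has no atoms. Indeed, $\int\chi(\frac{x-a}r)\,dF$ is bounded by $C\|U\|_{L^2(B(a,Cr))}$, which tends to $0$ with $r$.

With $z=x-y$ and $g_t=e^{-t|z|^2}$, we have $\partial^4g_t=t^4\bar z^4g_t$. We move two derivatives onto each copy of $F$. Since $\zeta$ is real and $|\widehat\zeta|=|\xi||\widehat U|$, we obtain
\[
-t^4\iint\bar z^4g_t(z)\,dF(x)\,dF(y)=\frac1{64}\,\big\langle g_t*\Delta\zeta,\Delta\zeta\big\rangle=\frac\pi{64\,t}\,\frac1{(2\pi)^2}\int e^{-|\xi|^2/4t}|\xi|^6|\widehat U|^2d\xi .
\]
We integrate against $t^{-3}dt$, using $\int_0^\infty te^{-t|z|^2}dt=|z|^{-4}$ and $\int_0^\infty t^{-4}e^{-|\xi|^2/4t}dt=128|\xi|^{-6}$. The result is
\begin{equation}\label{idk}
2\pi\int|U|^2dx=-\iint\frac{(\bar x-\bar y)^2}{(x-y)^2}\,dF(x)\,dF(y).
\end{equation}
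The kernel has modulus one. So the right-hand side is at most $|F|(\C)^2=\frac12\big(\int|e(U)|\big)^2$, and \eqref{korn} follows.

For $U=x^\perp\mathbf 1_{B(0,1)}$ we have $\int|U|^2=\frac\pi2$ and $\int|e(U)|=\sqrt2\,\pi$. Thus the rotating discs give equality.

Conversely, suppose that equality holds with $U\ne0$, and write $F=s|F|$ with $|s|=1$. By \eqref{idk},
\[
s(x)s(y)=-\frac{(x-y)^2}{(\bar x-\bar y)^2}\qquad\text{for }|F|\otimes|F|\text{-almost all }(x,y).
\]
Choose a point for which this holds for almost every $y$, and take it as the origin. Then $s(y)=s_0\,y^2/\bar y^2$ almost everywhere, with a constant $s_0$. Substituting, we find that $w=\frac1x-\frac1y$ satisfies $w^2/\bar w^2=-s_0^2$ for almost all $(x,y)$. So $w$ is parallel to one of two fixed orthogonal directions.

It follows that the image of $|F|$ under $x\mapsto1/x$ is carried by two orthogonal lines having these directions. It has no atoms. If both lines had positive measure, the pairs with one point on each line would violate the condition on $w$. Hence $|F|$ is carried by a single circle or line.

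Off this curve, $U$ is holomorphic and $U'=\frac i2\zeta$ is purely imaginary. So $U$ is a rigid motion on each side of the curve. As $U\in L^2$, it vanishes on any unbounded side. Therefore the curve is a circle, and $U$ is a rigid motion inside it and zero outside. Finally, $\dv U=0$ forces this motion to be tangent to the circle, so it is a rotation about the center. This proves Theorem \ref{thm:korn}. \qed

\subsection{Trace-free derivatives}
Let $F=D_ku$, and let $R_z$ act orthogonally on the trace-free symmetric $k$-tensors. We write $(\xi^{\otimes k})^\circ$ for the trace-free part of $\xi^{\otimes k}$, so that $\widehat F=i^k(\xi^{\otimes k})^\circ\,\widehat u$.

The kernel $(t|z|^2)^ke^{-t|z|^2}R_z$ is a polynomial times a Gaussian, and it is covariant under rotations. By Plancherel's theorem and scaling,
\[
\iint(t|z|^2)^ke^{-t|z|^2}\big\langle dF(x),R_z\,dF(y)\big\rangle=\frac1{(2\pi)^N}\int w\Big(\frac{|\xi|^2}t\Big)|\xi|^{2k-N}|\widehat u|^2d\xi .
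\]
Here $z=x-y$, and $w(s)$ is $s^{N/2}e^{-s/4}$ times a polynomial depending only on $N$ and $k$. If $\|u\|_{\dot H^{k-N/2}}<\infty$, we may integrate against $dt/t$ and use Fubini's theorem on both sides. This gives
\begin{equation}\label{idf}
c_{N,k}\,\|u\|_{\dot H^{k-N/2}}^2=\iint_{x\ne y}\big\langle dF(x),R_{x-y}\,dF(y)\big\rangle\le\Big(\int|D_ku|\Big)^2,
\end{equation}
where the real constant $c_{N,k}$ does not depend on $u$.

For a radial function we have $D_k[f(|x|^2)]=2^kf^{(k)}(|x|^2)(x^{\otimes k})^\circ$, because all the other terms of $\nabla^k[f(|x|^2)]$ contain the identity tensor. Hence $D_ku_0$ is a nonzero multiple of $(x^{\otimes k})^\circ\,\sigma_{\bS^{N-1}}$. In particular, $|\widehat{u_0}(\xi)|\le C(1+|\xi|)^{-k-(N-1)/2}$, and $u_0$ has a finite norm in $\dot H^{k-N/2}$.

On the unit sphere, $R_{x-y}\,y=x$. Thus $R_{x-y}(y^{\otimes k})^\circ=(x^{\otimes k})^\circ$, and equality holds in \eqref{idf} for $u_0$. This shows that $c_{N,k}>0$, and that $u_0$ maximizes the quotient among the functions of finite norm.

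For a general $u$, we apply \eqref{idf} to its mollifications. They have finite norm, and mollification does not increase $\int|D_ku|$. Fatou's lemma completes the proof of Theorem \ref{thm:free}. \qed

\begin{thebibliography}{99}

\bibitem{BP} T. F. Banchoff and W. F. Pohl, \emph{A generalization of the isoperimetric inequality}, J. Differential Geom. 6 (1971).

\bibitem{BDF} V. B\"ogelein, F. Duzaar and N. Fusco, \emph{A sharp quantitative isoperimetric inequality in higher codimension}, Rend. Lincei Mat. Appl. 26 (2015).

\bibitem{BB} J. Bourgain and H. Brezis, \emph{New estimates for elliptic equations and Hodge type systems}, J. Eur. Math. Soc. 9 (2007).

\bibitem{BVS} H. Brezis and J. Van Schaftingen, \emph{Circulation integrals and critical Sobolev spaces: problems of optimal constants}, Proc. Sympos. Pure Math. 79, Amer. Math. Soc., 2008.

\bibitem{CFL} C. Cazacu, J. Flynn and N. Lam, \emph{Sharp second order uncertainty principles}, J. Funct. Anal. 283 (2022).

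\bibitem{CM} O. Costin and V. Maz'ya, \emph{Sharp Hardy--Leray inequality for axisymmetric divergence-free fields}, Calc. Var. Partial Differential Equations 32 (2008).

\bibitem{DDLLN1} A. X. Do, A. T. Duong, N. Lam, G. Lu and V. H. Nguyen, \emph{Optimal stability hierarchies of the Heisenberg Uncertainty Principle for solenoidal fields and of the second order Caffarelli--Kohn--Nirenberg inequalities}, arXiv:2609.31579.

\bibitem{DDLLN2} A. X. Do, A. T. Duong, N. Lam, G. Lu and V. H. Nguyen, \emph{Second order Heisenberg Uncertainty Principle for solenoidal fields: sharp constants, optimizers and sharp stability}, arXiv:2611.00362.

\bibitem{DN} A. T. Duong and V. H. Nguyen, \emph{The weighted $L^2$-Caffarelli--Kohn--Nirenberg inequalities for the curl-free vector fields and second order derivatives: the sharp constants and stability estimates}, arXiv:2606.25692.

\bibitem{FJ} N. Fusco and V. Julin, \emph{A strong form of the quantitative isoperimetric inequality}, Calc. Var. Partial Differential Equations 50 (2014).

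\bibitem{FMP} N. Fusco, F. Maggi and A. Pratelli, \emph{The sharp quantitative Sobolev inequality for functions of bounded variation}, J. Funct. Anal. 244 (2007).

\bibitem{Ham} N. Hamamoto, \emph{Sharp uncertainty principle inequality for solenoidal fields}, J. Math. Pures Appl. 172 (2023).

\bibitem{Hel} F. H\'elein, \emph{In\'egalit\'e isop\'erim\'etrique et calibration}, Ann. Inst. Fourier 44 (1994).

\bibitem{KS} R. B. Kusner and J. M. Sullivan, \emph{M\"obius energies for knots and links, surfaces and submanifolds}, in Geometric Topology, AMS/IP Stud. Adv. Math. 2.1, 1997.

\bibitem{LS} L. Lanzani and E. M. Stein, \emph{A note on div curl inequalities}, Math. Res. Lett. 12 (2005).

\bibitem{Luk} G. L\"uk\H{o}, \emph{On the mean length of the chords of a closed curve}, Israel J. Math. 4 (1966).

\bibitem{Maz07} V. Maz'ya, \emph{Bourgain--Brezis type inequality with explicit constants}, Contemp. Math. 445, Amer. Math. Soc., 2007.

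\bibitem{Maz18} V. Maz'ya, \emph{Seventy five (thousand) unsolved problems in analysis and partial differential equations}, Integral Equations Operator Theory 90 (2018), Paper No. 25.

\bibitem{MS} V. Maz'ya and T. Shaposhnikova, \emph{A collection of sharp dilation invariant integral inequalities for differentiable functions}, in Sobolev Spaces in Mathematics I, Springer, 2009.

\bibitem{Med} J. Mederski, \emph{Critical curl extremals and the hyperbolic plane}, arXiv:2610.41804.

\bibitem{Str} M. J. Strauss, \emph{Variations of Korn's and Sobolev's inequalities}, Proc. Sympos. Pure Math. 23, Amer. Math. Soc., 1973.

\bibitem{VS} J. Van Schaftingen, \emph{Limiting Sobolev inequalities for vector fields and canceling linear differential operators}, J. Eur. Math. Soc. 15 (2013).

\bibitem{WZ} G. Wang and M. Zhang, \emph{The sharp curl-Sobolev inequality}, arXiv:2607.23827.

\end{thebibliography}

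\end{document}
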